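# Ehrhart coefficients of matroids and chain Tutte polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panzer expressed the linear coefficient of the Ehrhart polynomial of a matroid through the Tutte polynomial. We extend his formula to a closed formula for every Ehrhart coefficient of every lattice generalized permutohedron. It expresses the $k$-th coefficient of a matroid through the $k$-th chain Tutte polynomial, and we prove that the $(k-1)$-st does not suffice. We then determine all linear relations between the Ehrhart and Tutte polynomials of connected matroids of given rank and corank at least 3, which settles a question raised by Panzer's computations. Finally, we disprove Ferroni's conjecture that uniform matroids maximize the Ehrhart coefficients. Panzer proved it in degree 1, and we show that it fails in every degree $k\ge2$.

## 1. Introduction

Let $M$ be a matroid of rank $r$ on a set $E$ with $n=r+\ell$ elements. Write $\operatorname{ehr}_M(t)$ for the Ehrhart polynomial of its base polytope $P_M$, and $T_M$ for its Tutte polynomial. We write $U_{r,n}$ for the uniform matroid and $H_m$ for the harmonic numbers.

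### Known results

Panzer [P] proved that

$$\operatorname{ehr}'_M(0)=rH_{n-1}-\sum_{\emptyset\ne S\subsetneq E}\frac{r-\operatorname{rk}S}{(n-1)\binom{n-2}{|S|-1}}.\tag{1}$$

The Tutte polynomial does not determine all of $\operatorname{ehr}_M$ [DHK]. For connected matroids with $n\ge2$, four further linear relations are known:

$$\operatorname{ehr}_M(0)=1,\qquad \operatorname{ehr}_M(1)=T_M(1,1),\qquad \operatorname{ehr}_M(-1)=0,\qquad \operatorname{ehr}'_M(-1)=\frac{\beta(M)}{(n-1)\binom{n-2}{r-1}}.$$

The last is due to Chavez et al. [C+], and $\beta(M)$ is the coefficient of $x$ in $T_M$. Panzer reports computer evidence that these five relations are the only ones.

Ferroni [F1, Conjecture 1.5] conjectured coefficientwise lower and upper bounds for connected matroids, and later disproved the lower bound [F2]. The upper bound states that $[t^k]\operatorname{ehr}_M\le[t^k]\operatorname{ehr}_{U_{r,n}}$. It is known in rank two [FJS], for paving matroids [DMV], for lattice path matroids [FMP], and for all matroids when $k=1$ [P].

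There are also general lattice point formulas. Postnikov's [Po] is a sum over draconian sequences. Larson, Li, Payne and Proudfoot [LLPP] expand Euler characteristics of line bundles on wonderful varieties as binomial sums over flags. The qualitative fact that $[t^k]\operatorname{ehr}_M$ involves only chains of at most $k$ sets is implicit there, and already in Riemann–Roch on the permutohedral variety.

### New results

A *multichain* is a sequence $\emptyset=S_0\subsetneq S_1\subseteq\dots\subseteq S_d\subsetneq S_{d+1}=E$ with $d\ge0$. It is a *chain* if all inclusions are strict. Put $m_j=|S_{j+1}\setminus S_j|$.

Fix circular arcs $\gamma_1,\gamma_2,\dots$ from $0$ to $1$ in the upper half-plane, each lying above the previous one. With $p_0=0$ and $p_{d+1}=1$, define the iterated integral

$$W(m_0,\dots,m_d)=\int_{\gamma_d}\!\cdots\int_{\gamma_1}\ \prod_{j=0}^d(p_{j+1}-p_j)^{m_j-1}\,dp_1\cdots dp_d .$$

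For a chain the integrand is a polynomial, so one may integrate over the cube $[0,1]^d$ instead. Also put

$$\Phi_{a,b}(z)=\frac{z}{a+b+1}\binom{a-z}{a}\binom{b+z}{b}.$$

**Theorem 1 (all coefficients).** *Let $\operatorname{rk}\colon2^E\to\mathbb Z$ be any submodular function with $\operatorname{rk}\emptyset=0$, and put $\rho(S)=\operatorname{rk}S-\frac{|S|}{n}\operatorname{rk}E$. The Ehrhart polynomial of its base polytope satisfies the identity of formal power series*

$$\operatorname{ehr}(t)=\sum_{\text{multichains}}W(m_0,\dots,m_d)\prod_{j=1}^d\frac{e^{2\pi\mathrm i\,t\rho(S_j)}-1}{2\pi\mathrm i}.\tag{2}$$

*In finite form, with $b_0=0$ and $0\le b_j\le m_j-1$,*

$$\operatorname{ehr}(t)=\sum_{\text{chains}}\ \sum_{b_1,\dots,b_d}\ \prod_{j=1}^d(-1)^{b_j}\binom{m_j-1}{b_j}\,\Phi_{m_{j-1}-1-b_{j-1},\,b_j}\big(t\rho(S_j)\big).\tag{3}$$

Only terms with $d\le k$ contribute to $[t^k]$. For $k=1$ the weight is the beta integral $W(s,n-s)=1/\big((n-1)\binom{n-2}{s-1}\big)$, and (2) gives (1). For $k=2$, summing over nonempty proper subsets, we get

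$$[t^2]\operatorname{ehr}=\sum_{S\subsetneq T}W(|S|,|T\setminus S|,n-|T|)\,\rho(S)\rho(T)+\sum_S\rho(S)^2\sum_{b\ge0}(-1)^b\binom{n-|S|-1}{b}\frac{H_b-H_{|S|-1}}{|S|+b}.$$

Wakefield's chain Tutte polynomial [W] is

$$T^k_M=\sum_{S_1\subseteq\dots\subseteq S_k\subseteq E}\ \prod_{j=1}^k(x_j-1)^{r-\operatorname{rk}S_j}(y_j-1)^{|S_j|-\operatorname{rk}S_j},$$

so that $T^1_M=T_M$. It counts chains of at most $k$ sets by their sizes and ranks. Theorem 1 therefore writes $[t^k]\operatorname{ehr}_M$ as an explicit linear function of $T^k_M$. This is optimal, even if nonlinear functions are allowed.

**Theorem 2 (optimality).** *For every $k\ge2$ there are connected matroids $M,M'$ of the same size and rank with $T^{k-1}_M=T^{k-1}_{M'}$ and $[t^k]\operatorname{ehr}_M\ne[t^k]\operatorname{ehr}_{M'}$.*

Now fix $n$ and $r$. Call a linear functional $\Lambda$ on rational polynomials of degree less than $n$ *Tutte-linear* if $\Lambda(\operatorname{ehr}_M)$ is a fixed linear combination of the coefficients of $T_M$, for all connected $M$ of size $n$ and rank $r$. Constants are such combinations, since $T_M(2,2)=2^n$.

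**Theorem 3 (all linear relations).** *Let $3\le r\le n-3$ and $\mu=\lceil n/\min(r,\ell)\rceil-1$. A basis of the Tutte-linear functionals is*

$$f(1),\quad f(0),\quad f'(0),\quad f'(-1),\quad f(-1),\ f(-2),\ \dots,\ f(-\mu).$$

*The last $\mu$ of these vanish on $\operatorname{ehr}_M$ for all connected $M$ of size $n$ and rank $r$.*

So Panzer's list is complete apart from the trivial zeros at $-2,\dots,-\mu$. When $n=2r\ge 6$, his five relations are exactly all the relations.

**Theorem 4 (the upper bound conjecture is false).** *Fix $k\ge2$. Let $M=PG(3,q)$ be the projective geometry of rank 4, which has $n=q^3+q^2+q+1$ elements. As $q\to\infty$ through prime powers,*

$$[t^k]\operatorname{ehr}_{M}\sim\frac{7^{k-1}-6^{k-1}}{(k-1)!}\,q^3(\log q)^{k-1},\qquad\text{whereas}\qquad[t^k]\operatorname{ehr}_{U_{4,n}}=O\big((\log q)^k\big).$$

*Hence $k=1$ is the only positive degree in which Ferroni's upper bound holds for all connected matroids.*

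Formula (3) is an elementary variant of the flag expansion in [LLPP]. To my knowledge, the closed form (2) and Theorems 2–4 are new.

## 2. Proof of Theorem 1

Let $z\colon2^E\to\mathbb Z$ be any function with $z(\emptyset)=0$. For $x\in\mathbb Z^E$ write $x(S)=\sum_{e\in S}x_e$. With $[\cdot]$ denoting an indicator, put

$$\chi_x(z)=[x(E)=z(E)]\sum_{\text{chains}}(-1)^d\prod_{j=1}^d[x(S_j)>z(S_j)],\qquad N(z)=\sum_{x\in\mathbb Z^E}\chi_x(z).$$

We use two standard facts.

**(A)** Only finitely many $\chi_x(z)$ are nonzero, and $N(z)$ is a polynomial of degree less than $n$ in the values of $z$.

**(B)** If $z$ is submodular, then $\chi_x(z)$ is the indicator that $x$ lies in the base polytope $\{x:x(E)=z(E),\ x(S)\le z(S)\text{ for all }S\}$.

To derive them, translate so that $z(E)=0$. The permutohedral variety is a smooth projective toric variety of dimension $n-1$ whose cones are indexed by chains. By [CLS, Theorem 9.1.3], $\chi_x(z)$ is the Euler characteristic of the weight-$x$ part of the cohomology of $\mathcal O(\sum_S z(S)D_S)$. Then (A) follows from Riemann–Roch, and (B) from Demazure vanishing [CLS, Theorem 9.2.3].

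The polynomial $N$ is unchanged by adding a function $S\mapsto v(S)$ with $v\in\mathbb Z^E$, and hence also with $v\in\mathbb R^E$. Therefore $\operatorname{ehr}(t)=N(t\operatorname{rk})=N(t\rho)$, where $\rho(E)=0$.

For $\emptyset\ne S\subsetneq E$, let $\nabla_S$ be the backward difference in the variable $z(S)$. Let $z|S$ be the restriction to subsets of $S$, and put $(z/S)(A)=z(S\cup A)-z(S)$ for $A\subseteq E\setminus S$.

**Lemma 5.** $\nabla_SN(z)=N(z|S)\,N(z/S)$.

*Proof.* Only chains through $S$ are affected. In them, the factor $-[x(S)>z(S)]$ is replaced by $[x(S)=z(S)]$. Such a chain is a pair consisting of a chain in $S$ and a chain in $E\setminus S$, so the sum factors. ∎

Let $K_m(y,y')$ be the value of $N$, on a ground set of size $m$, at the function that equals $-y$ on nonempty proper subsets and $y'-y$ on the whole set.

**Lemma 6.** $\displaystyle K_m(y,y')=\sum_{a+b=m-1}\binom{m-1}{b}\binom{-y}{b}\binom{a-y'}{a}$.

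*Proof.* By (A) we may assume $y=-\alpha$ and $y'=-\beta$ with integers $\alpha,\beta\ge0$. The function is then submodular. So $K_m$ counts the $x\in\mathbb Z^m$ with sum $\alpha-\beta$ whose positive entries sum to at most $\alpha$. Equivalently, for some $s\ge0$ the positive entries sum to $\alpha-s$ and the negative entries sum to $-(\beta-s)$. Hence

$$\sum_{\alpha,\beta\ge0}K_m(-\alpha,-\beta)u^\alpha v^\beta=\frac1{1-uv}\Big(\frac u{1-u}+\frac1{1-v}\Big)^m=\frac1{(1-u)(1-v)}\Big(\frac u{1-u}+\frac1{1-v}\Big)^{m-1}.$$

Expanding by the binomial theorem gives the claim. ∎

*Proof of (3).* Let $z(E)=0$. By polynomiality we may assume that all $z(S)$ are nonnegative integers. Apply the identity $f(z)=f(0)+\sum_{y=1}^z\nabla f(y)$ in each variable $z(S)$.

By Lemma 5, a mixed difference $\nabla_{S_1}\cdots\nabla_{S_d}N$ over distinct sets vanishes unless the sets form a chain. For a chain it factors over the blocks $S_{j+1}\setminus S_j$. Thus, with $y_0=y_{d+1}=0$,

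$$N(z)=\sum_{\text{chains}}\ \sum_{y_1=1}^{z(S_1)}\cdots\sum_{y_d=1}^{z(S_d)}\ \prod_{j=0}^dK_{m_j}(y_j,y_{j+1}).$$

Insert Lemma 6. The condition $y_0=0$ forces $b_0=0$. The sums over the $y_j$ separate, and each of them telescopes:

$$\sum_{y=1}^z\binom{a-y}{a}\binom{-y}{b}=\frac{(-1)^{a+b}}{a!\,b!}\sum_{y=1}^z\prod_{i=-a}^{b-1}(y+i)=\frac{(-1)^{a+b}}{a!\,b!\,(a+b+1)}\prod_{i=-a}^{b}(z+i)=(-1)^b\Phi_{a,b}(z).$$

Substituting $z=t\rho$ gives (3). ∎

To pass to (2) we use Carleman's classical method for singular integral equations. Put $\tau=(e^{2\pi\mathrm iz}-1)/2\pi\mathrm i\in\mathbb C[[z]]$.

**Lemma 7.** *For $a,b\ge0$ and $s\ge1$, the iterated integral*

$$J_s(a,b)=\int\!\cdots\!\int\frac{p_1^a\,p_s^b}{(p_2-p_1)\cdots(p_s-p_{s-1})}\,dp_1\cdots dp_s$$

*over $s$ consecutive arcs converges and does not depend on the arcs. Moreover, $\sum_{s\ge1}\tau^sJ_s(a,b)=\Phi_{a,b}(z)$.*

*Proof.* Let $L(u)=-\log(1-1/u)$, which is holomorphic off $[0,1]$ and vanishes at $\infty$. On $(0,1)$, its boundary value from below exceeds its boundary value from above by $2\pi\mathrm i$. Put

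$$F(u)=e^{zL(u)}\sum_{j=0}^a(-1)^j\binom zju^{a-j}.$$

This is a power series in $z$ with coefficients in $\mathbb C[u,L]$. These coefficients grow at most like powers of a logarithm at $0$ and $1$.

The sum defining $F$ is the polynomial part of $u^ae^{-zL}$, so $F=u^a+O(1/u)$ at $\infty$. The lower and upper boundary values satisfy $F^--F^+=2\pi\mathrm i\,\tau F^+$. Apply Cauchy's formula to the exterior of $[0,1]$, and then move the contour up to an arc $\gamma$. This gives

$$F(u)=u^a+\tau\int_\gamma\frac{F(p)}{u-p}\,dp$$

for $u$ outside the closed region between $[0,1]$ and $\gamma$.

Since $\tau=z+O(z^2)$, we can write $F=\sum_s\tau^sF_s$ with $F_s\in\mathbb C[u,L]$. Then $F_0=u^a$ and $F_s(u)=\int_\gamma F_{s-1}(p)\,dp/(u-p)$. So the successive inner integrals in $J_s$ are $F_1,\dots,F_{s-1}$, and

$$J_s(a,b)=\int_\gamma p^bF_{s-1}(p)\,dp=[u^{-b-1}]F_s.$$

With $c=a+b+1$ we obtain

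$$\sum_{s\ge1}\tau^sJ_s(a,b)=[u^{-b-1}]F=(-1)^c\sum_{j=0}^a\binom zj\binom{-z}{c-j}=(-1)^c\,\frac{c-a}{c}\binom{z-1}{a}\binom{-z}{c-a}=\Phi_{a,b}(z).$$

The third equality is Andersen's identity, which follows by induction on $a$ with $c$ fixed. ∎

*Proof of (2).* A multichain arises from a unique chain $S_1\subsetneq\dots\subsetneq S_d$ by repeating each $S_j$ some number $s_j\ge1$ of times. Let $m_j$ denote the block sizes of this chain. The integration variables fall into $d$ consecutive groups.

Inside a group, neighbouring variables $p,p'$ are linked by the factor $(p'-p)^{-1}$. The remaining factors are $(p'-p)^{m_j-1}$ for $0\le j\le d$, with $p=0$ when $j=0$ and $p'=1$ when $j=d$. Expanding these binomially shows that the weight of the multichain is

$$\sum_{b_1,\dots,b_d}\prod_{j=1}^d(-1)^{b_j}\binom{m_j-1}{b_j}J_{s_j}(m_{j-1}-1-b_{j-1},\,b_j).$$

Summing over the $s_j$ with Lemma 7 turns the right side of (2) into that of (3). ∎

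The proof also shows that (2) and (3) compute $N(t\operatorname{rk})$ when $\operatorname{rk}$ is not submodular.

## 3. Words

For $v\in\mathbb Z^n$, let $N(v)$ be the value of $N$ at the function $S\mapsto v_1+\dots+v_{|S|}$. For a word $w\in\{0,1\}^n$ put

$$h_s(w)=w_1+\dots+w_s,\qquad \mathcal E(w)=N(tw)\in\mathbb Q[t].$$

Extend $\mathcal E$ and concatenation linearly to rational combinations of words.

An ordering of the elements of a matroid gives the word of its successive rank increments. Let $\mathcal G(M)$ be the average of these $n!$ words. This is Derksen's invariant, normalized; see [DF].

In a random ordering, the initial segments of prescribed sizes $s_1\le\dots\le s_d$ are uniformly distributed among nested sequences of sets of those sizes. Hence:

**(C)** The proportion of such nested sequences having ranks $j_1,\dots,j_d$ equals the total coefficient in $\mathcal G(M)$ of the words with $h_{s_i}=j_i$ for all $i$.

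The summands of (3) depend only on sizes and ranks, so (C) gives

$$\operatorname{ehr}_M=\mathcal E(\mathcal G(M)).$$

The next lemma is the standard triangularity of nested matroids, as in [DF].

**Lemma 8.** *The elements $\mathcal G(M)$, for $M$ of size $n$ and rank $r$, span all words of length $n$ with $r$ ones. For $n\ge2$, those with $M$ connected span exactly the words that begin with $1$ and end with $0$.*

*Proof.* Given $w$, build $M_w$ by adding a coloop for each $1$ and taking a free extension for each $0$. Its rank function is

$$\operatorname{rk}S=\min_{0\le j\le n}\big(h_j(w)+|S\setminus\{1,\dots,j\}|\big).$$

The natural ordering gives the word $w$, and every $s$-element set has rank at least $h_s(w)$. So $\mathcal G(M_w)$ is a positive multiple of $w$ plus a combination of other words whose heights are all at least those of $w$. This triangularity proves the first claim.

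If $w$ begins with $1$ and ends with $0$, then $M_w$ is loopless and has a spanning circuit, so it is connected. Conversely, every word of a connected matroid begins with $1$ and ends with $0$. The same triangularity gives the second claim. ∎

Let $\kappa$ be the formal difference of words $10-01$. Changing $10$ to $01$ inside a word lowers one height $h_s$ by $1$ and preserves all the others.

## 4. Proof of Theorem 2

Let $\xi=\kappa0\kappa0\cdots0\kappa$, with $k$ factors $\kappa$. Its words have length $n_0=3k-1$ and contain $k$ ones. By Lemma 8 there are rank-$k$ matroids $M_i,M'_i$ on a set $E_0$ of size $n_0$ such that

$$\sum_{i=1}^s\big(\mathcal G(M_i)-\mathcal G(M_i')\big)=C\xi,\qquad C>0.$$

The two lists have equal length because the coefficients of $\xi$ sum to zero. Adding a common matroid to both lists, we may assume $s\ge2$.

We merge each list into one matroid by placing its members far apart inside a uniform matroid. This imitates the placement of circuit-hyperplanes in sparse paving matroids, as used in [F2].

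**The construction.** Put $a=3n_0$, $b=(s-1)a$ and $R=a+k$. Let $E=E_0\sqcup A_1\sqcup\dots\sqcup A_s$ with $|A_i|=a$, and put $B_i=\bigcup_{j\ne i}A_j$. Freely coextend $M_i$ by the elements of $A_i$, and then freely extend by those of $B_i$. The resulting matroid $\widehat M_i$ on $E$ has rank function

$$r_i(S)=\min\big(|S|,\ \ a+\operatorname{rk}_{M_i}(S\cap E_0)+|S\cap B_i|,\ \ R\big).$$

Let $f_i(S)=\min(|S|,R)-r_i(S)$. If $f_i(S)>0$, then $|A_i\setminus S|<n_0$ and $|S\cap B_i|<n_0$. Since $A_i\subseteq B_j$ for $i\ne j$, it follows that

$$f_i(S)>0,\quad f_j(T)>0,\quad i\ne j\quad\Longrightarrow\quad|S\setminus T|>n_0.\tag{4}$$

Define $\operatorname{rk}S=\min(|S|,R)-\sum_if_i(S)$. By (4), on every family $\{S,\,S\cup x,\,S\cup y,\,S\cup\{x,y\}\}$ this function agrees with some $r_i$. It therefore satisfies the local rank axioms and defines a matroid $M$ of rank $R$.

The matroid $M$ is loopless. Deleting $n_0$ elements from each $A_i$ leaves a uniform matroid of rank $R$ on at least $5n_0>R$ elements. So $M$ has a spanning circuit and is connected. Construct $M'$ in the same way from the $M_i'$.

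By (4), at most one $f_i$ is nonzero along any chain. Hence $\mathcal G(M)=\sum_i\mathcal G(\widehat M_i)-(s-1)\mathcal G(U_{R,|E|})$, and

$$\mathcal G(M)-\mathcal G(M')=\sum_i\big(\mathcal G(\widehat M_i)-\mathcal G(\widehat M_i')\big).$$

**Computing the difference.** Fix the pattern of positions occupied by $A_i$, $E_0$ and $B_i$ in an ordering. Suppose the induced ordering of $E_0$ has word $w$ in $M_i$. An initial segment containing $\alpha$, $j$ and $\beta$ elements of these three sets has rank

$$\min(\alpha+j+\beta,\ \ a+h_j(w)+\beta,\ \ R)$$

in $\widehat M_i$. So each pattern defines a map on words that does not depend on $i$. Averaging over patterns gives a linear map taking $\mathcal G(M_i)$ to $\mathcal G(\widehat M_i)$, and likewise for $M_i'$.

Apply the map of one pattern to $\xi$. The choice $h_1\in\{1,0\}$ has no effect unless some initial segment has $j=1$ and $\alpha=a$. The choice $h_{n_0-1}\in\{k,k-1\}$ has no effect unless some initial segment has $j=n_0-1$ and $\beta=0$.

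So the image of $\xi$ is zero unless all of $A_i$ precedes the second element of $E_0$ and all of $B_i$ follows the second-to-last element of $E_0$. For those patterns the map is $w\mapsto1^aw0^b$. Therefore

$$\mathcal G(M)-\mathcal G(M')=C'\,1^a\xi0^b,\qquad C'>0.$$

The right side is an alternating sum over independent choices of the heights at the $k$ positions $a+1,a+4,\dots,a+3k-2$. Any statistic that ignores one of these heights cancels. By (C), $T^{k-1}_M=T^{k-1}_{M'}$.

For the same reason, in the coefficient of $t^k$ in (2) only chains with exactly these $k$ sizes survive. For each of them, the alternating sum of $\prod_j\rho(S_j)$ is $1$. So $[t^k](\operatorname{ehr}_M-\operatorname{ehr}_{M'})$ is a positive multiple of

$$W(a+1,3,\dots,3,b+1)=\int_{[0,1]^k}p_1^a\,(1-p_k)^b\prod_{j=1}^{k-1}(p_{j+1}-p_j)^2\,dp>0.\qquad∎$$

## 5. Proof of Theorem 3

By duality assume $r\ge\ell\ge3$. Then $1\le\mu=\lceil r/\ell\rceil\le r-2$.

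For connected $M$, a lattice point in the relative interior of $mP_M$ has all coordinates in $[1,m-1]$. This forces $m\ell\ge n$. By Ehrhart reciprocity, $\operatorname{ehr}_M(-m)=0$ for $1\le m\le\mu$. Together with the relations recalled in the introduction, this shows that the $\mu+4$ listed functionals are Tutte-linear. They are independent by Hermite interpolation, since $\mu+4\le n$.

Let $I$ be the span of the elements $1^a\kappa\eta$ of length $n$ with $r$ ones, where $a\ge1$ and $\eta$ is a combination of words ending in $0$ whose coefficients sum to zero. Every functional $w\mapsto[h_s(w)=j]$ vanishes on $I$. For $s\ne a+1$ this is because of $\kappa$, and for $s=a+1$ it is because of $\eta$.

By (C) and Lemma 8, every Tutte-linear functional vanishes on $\mathcal E(I)$. It therefore suffices to prove

$$\dim\mathcal E(I)\ge n-\mu-4=(r-2-\mu)+(\ell-2).$$

Sets of equal size are pairwise incomparable. Applying Lemma 5 to each set of size $s$ in turn gives

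$$N(v)-N(\dots,v_s-1,v_{s+1}+1,\dots)=\binom nsN(v_1,\dots,v_s)\,N(v_{s+1},\dots,v_n).\tag{5}$$

For vectors of length $a+1$ and $j\ge0$, we have $N(t,\dots,t,t-j)=N(j,0,\dots,0)=\binom{j+a}{a}$, since both polytopes are dilated unimodular simplices. Using (5) $t$ times, we get for any word $w$

$$\mathcal E(1^a\kappa w)=\binom n{a+1}\sum_{j=0}^{t-1}\binom{j+a}{a}N(j,tw).\tag{6}$$

This is an identity of polynomials in $t$. At $t=-m$ the sum is to be read as $-\sum_{j=-m}^{-1}$. Consequently:

**(D)** The polynomial $\mathcal E(1^a\kappa w)$ vanishes at $t=-1,\dots,-a$. At $t=-a-1$ it equals $(-1)^{a+1}\binom n{a+1}$ times the value of $\mathcal E(1w)$.

**First family.** Let $\mu<m\le r-2$. Put $r'=r-m+1$, $\ell'=\ell-1$ and $n'=r'+\ell'=n-m$. The matroids $U=U_{r',n'}$ and $D=U_{1,2}\oplus U_{r'-1,n'-2}$ have no loops or coloops. So $\mathcal G(U)-\mathcal G(D)=1\eta$, with $\eta$ as in the definition of $I$. Put

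$$F_m=\mathcal E(1^{m-1}\kappa\eta)\in\mathcal E(I).$$

We have $m\ell'-n'=m\ell-n\ge0$ and

$$mr'-n'=(m-1)(r-m+1)-(\ell-1)\ge r-\ell\ge0.$$

Thus $n'\le mr'\le(m-1)n'$, and $mP_U$ has an interior lattice point. Since $\dim P_D=\dim P_U-1$, reciprocity gives $(-1)^{n'-1}(\operatorname{ehr}_U-\operatorname{ehr}_D)(-m)>0$. By (D), $F_m$ vanishes at $-1,\dots,-(m-1)$ but not at $-m$.

It remains to find $\ell-2$ independent polynomials in $\mathcal E(I)$ that vanish at $-1,\dots,-(r-2)$. By triangularity, they and the $r-2-\mu$ polynomials $F_m$ will be independent.

**Second family.** Put $a=r-2$. For $1\le b\le\ell-2$ put $d=\ell-1-b$ and $\xi_b=1^a\kappa0^{d-1}\kappa0^b\in I$. By (6) and (5), $\mathcal E(\xi_b)$ is a positive multiple of

$$\sum_{j,j'=0}^{t-1}\binom{j+a}{a}\binom{j'+b}{b}K_{d+1}(-j,\,t-j').$$

Lemma 6 gives $K_{d+1}(-j,t-j')=\sum_{i+h=d}(-1)^h\binom di\binom ji\binom{t-1-j'}{h}$. We also have

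$$\sum_{j=0}^{t-1}\binom{j+a}a\binom ji=\frac{a+1}{a+i+1}\binom{t+a}{a+1}\binom{t-1}{i},\qquad\sum_{j'=0}^{t-1}\binom{j'+b}{b}\binom{t-1-j'}{h}=\binom{t+b}{b+h+1}.$$

So $\mathcal E(\xi_b)$ is a positive multiple of $\binom{t+a}{a+1}Q_b(t)$, where

$$Q_b(t)=\sum_{i+h=d}\frac{(-1)^h}{a+i+1}\binom di\binom{t-1}i\binom{t+b}{b+h+1}.$$

The polynomial $Q_b$ vanishes at $-1,\dots,-b$. The $Q_b$ are therefore independent once we show that $Q_b(-B)\ne0$ for $B=b+1$.

Using $\binom{B+i}i=\sum_s\binom Bs\binom is$, we find

$$(-1)^BQ_b(-B)=\sum_{i=0}^d\frac{(-1)^i}{a+i+1}\binom di\binom{B+i}{i}=\int_0^1p^a\sum_{s=0}^d\binom Bs\binom ds(-p)^s(1-p)^{d-s}\,dp=\frac{a!\,d!}{(a+d+1)!}\,\sigma,$$

where

$$\sigma=\sum_{s=0}^d(-1)^su_s,\qquad u_s=\binom Bs\binom{a+s}{s}.$$

Note that $B\ge2$, $d\ge1$ and $B+d=\ell\le a+2$. Vandermonde's identity gives $\sum_{s=0}^B(-1)^su_s=(-1)^B\binom aB$. The ratios $u_s/u_{s-1}=(B+1-s)(a+s)/s^2$ decrease for $1\le s\le B$, and $u_1>u_0$. There are three cases.

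- **$d\ge B$.** Then $B\le a$, and $\sigma=\pm\binom aB\ne0$.
- **$d<B$ and $u_d\ge u_{d-1}$.** Then $0<u_0<u_1\le\dots\le u_d$, so $(-1)^d\sigma>0$.
- **$d<B$ and $u_d<u_{d-1}$.** Then $u_{d+1}>\dots>u_B$, so $\theta=u_{d+1}-u_{d+2}+\dots\pm u_B$ is positive, and $(-1)^d\sigma=\theta+(-1)^{B-d}\binom aB$. This is positive if $B-d$ is even. If $B-d$ is odd, it is positive because $\theta\ge u_B=\binom{a+B}B>\binom aB$.

Thus $\sigma\ne0$ in every case. ∎

## 6. Proof of Theorem 4

Let $M=PG(3,q)$, a connected matroid. Its flats of ranks $1,2,3$ have sizes $n_1=1$, $n_2=q+1$ and $n_3=q^2+q+1$. For $J\subseteq\{1,2,3\}$, let $\alpha_J$ count the chains of flats whose set of ranks is $J$. Then

$$\alpha_\emptyset=1,\quad\alpha_1=\alpha_3=n,\quad\alpha_2=(q^2+1)n_3,\quad\alpha_{12}=\alpha_{13}=\alpha_{23}=nn_3,\quad\alpha_{123}=nn_2n_3.$$

**An exact formula.** Let $t\ge1$ be an integer, and let $x\in\mathbb Z_{\ge0}^E$ satisfy $x(E)=4t$. Matroid closure is a closure operator on the poset $\{S:x(S)>t\operatorname{rk}S\}$. A finite poset is homotopy equivalent to its image under a closure operator [B]. So in $\chi_x(t\operatorname{rk})$ we may sum over chains of flats only. By (B),

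$$\operatorname{ehr}_M(t)=\sum_J(-1)^{|J|}\alpha_JA_J(t),\tag{7}$$

where $A_J(t)$ counts the $x\in\mathbb Z^n_{\ge0}$ with sum $4t$ and $x_1+\dots+x_{n_i}>it$ for all $i\in J$.

Write $x$ as a row of $4t$ stars and $n-1$ bars. Let $s_i$ be the number of bars before star number $it+1$. The $i$-th condition says that $s_i<n_i$. With $g_c(y)=\binom{y+c-1}{c}$, this gives

$$A_J(t)=\sum_{\substack{0\le s_1\le s_2\le s_3\le n-1\\ s_i<n_i\text{ for }i\in J}}g_{s_1}(t+1)\,g_{s_2-s_1}(t)\,g_{s_3-s_2}(t)\,g_{n-1-s_3}(t).$$

We will use $\sum_sg_s(y)g_{c-s}(y')=g_c(y+y')$, its special case $\sum_{s\le c}g_s(y)=g_c(y+1)$, and, for $c\ge1$,

$$g_c(y+1)=\prod_{j=1}^c\Big(1+\frac yj\Big),\qquad g_c(y)=\frac yc\prod_{j=1}^{c-1}\Big(1+\frac yj\Big).\tag{8}$$

All these polynomials have nonnegative coefficients.

**The small terms.** Write $\widetilde O(X)$ for a polynomial whose coefficient in each fixed degree is $O(X(\log q)^C)$, with constants depending only on the degree. Let $\lambda\in\{1,2,3,4\}$. By (8), $g_c(\lambda t+1)=\widetilde O(1)$ uniformly for $c\le n$, and $g_{n-1-s}(\lambda t)=\widetilde O(q^{-3})$ uniformly for $s<n_3$. Since $1\in J$ forces $s_1=0$, we get

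$$\begin{aligned}
A_\emptyset&=g_{n-1}(4t+1)=\widetilde O(1), & A_1&=g_{n-1}(3t)=\widetilde O(q^{-3}),\\
A_2&=\sum_{s<n_2}g_s(2t+1)\,g_{n-1-s}(2t)=\widetilde O(q^{-2}), & A_{12}&=\sum_{s<n_2}g_s(t)\,g_{n-1-s}(2t)=\widetilde O(q^{-3}),\\
A_3&=\sum_{s<n_3}g_s(3t+1)\,g_{n-1-s}(t)=\widetilde O(q^{-1}), & A_{13}&=\sum_{s<n_3}g_s(2t)\,g_{n-1-s}(t)=\widetilde O(q^{-3}).
\end{aligned}$$

These six terms contribute $\widetilde O(q^2)$ to (7).

**The main terms.** The two remaining terms are

$$A_{23}=\sum_{s=0}^qg_s(2t+1)\,Z_s,\qquad A_{123}=\sum_{s=0}^qg_s(t)\,Z_s,\qquad\text{where}\quad Z_s=\sum_{s'=s}^{n_3-1}g_{s'-s}(t)\,g_{n-1-s'}(t).$$

Substitute $t=u/\log q$, and take limits coefficientwise in $u$. If $\log c/\log q\to\theta$, then taking logarithms shows that $\prod_{j\le c}(1+\lambda t/j)\to e^{\lambda\theta u}$. Hence, uniformly for $s\le q$ and $s'<n_3$,

$$q^3\log q\cdot g_{n-1-s'}(t)\to ue^{3u},\qquad\sum_{s'=s}^{n_3-1}g_{s'-s}(t)=g_{n_3-1-s}(t+1)\to e^{2u}.$$

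Because all coefficients are nonnegative, $q^3\log q\cdot Z_s\to ue^{5u}$ uniformly in $s$. Also

$$\sum_{s=0}^qg_s(t)=g_q(t+1)\to e^u,\qquad\frac1{q+1}\sum_{s=0}^qg_s(2t+1)=\prod_{j=2}^{q+1}\Big(1+\frac{2t}j\Big)\to e^{2u}.$$

Since $\alpha_{23}\sim q^5$ and $\alpha_{123}\sim q^6$, formula (7) yields

$$\frac{\log q}{q^3}\,\operatorname{ehr}_M\Big(\frac u{\log q}\Big)\longrightarrow u\,(e^{7u}-e^{6u}).$$

Comparing coefficients of $u^k$ gives the asymptotic formula for $k\ge2$.

**The uniform matroid.** Inclusion–exclusion over the coordinates that exceed $t$ gives

$$\operatorname{ehr}_{U_{4,n}}(t)=\sum_{j=0}^3(-1)^j\binom nj\binom{(4-j)t+n-1-j}{n-1}=\sum_{j=0}^3\frac{(-1)^jn}{n-j}\binom{(4-j)t}{j}\prod_{i=1}^{n-1-j}\Big(1+\frac{(4-j)t}{i}\Big).$$

Its coefficient of $t^k$ is $O((\log n)^k)$. ∎

**Numerical illustration.** The following evaluation is not used in the proof. For $q=5$, so that $n=156$, the terms of (7) rounded to integers are:

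| $J$ | $\emptyset$ | 1 | 2 | 3 | 12 | 13 | 23 | 123 |
|---|---|---|---|---|---|---|---|---|
| $\alpha_J\,[t^2]A_J$ | 240 | 51 | 896 | 512 | 846 | 438 | 2402 | 2273 |

Thus $[t^2]\operatorname{ehr}_{PG(3,5)}\approx194$, while $[t^2]\operatorname{ehr}_{U_{4,156}}\approx178$.

The upper bound holds in rank 2 by [FJS] and fails in rank 4 by Theorem 4. We do not settle rank 3.
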